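\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mce}{\mathcal E}
\newcommand{\mch}{\mathcal H}
\newcommand{\mci}{\mathcal I}
\newcommand{\mck}{\mathcal K}
\newcommand{\mco}{\mathcal O}
\newcommand{\sinv}{s_{\mathrm{inv}}}
\newcommand{\Peq}{\Pi^{\mathrm{eq}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\grad}{grad}

\title{Off-diagonal estimates of partial Bergman kernels via summation by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Shabtai's theorem on the off-diagonal scaling asymptotics of partial Bergman kernels on $S^1$-symmetric K\"ahler manifolds, including its remainder estimates. Summation by parts reduces the problem to the values of two equivariant Bergman kernels at one point of the diagonal. These are given by a Gaussian integral.
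\end{abstract}

\tableofcontents

\section{Introduction}

Consider a holomorphic Hermitian line bundle $L$ over a closed connected K\"ahler manifold $(M,\omega)$, $\dim_\CC M=n$, whose Chern connection $\nabla$ has curvature $-i\omega$. Write $\mch_k=H^0(M,L^{\otimes k})$, and let $\Pi_k$ be the orthogonal projection onto $\mch_k$ for the $L^2$ product defined by $|\omega^{\wedge n}|/n!$. A projection and its Schwartz kernel will share one symbol. Thus $\Pi_k(z,w)=\sum s(z)\otimes s^*(w)$, where $s$ runs over an orthonormal basis and $s^*=\langle\cdot,s\rangle$.

Suppose that $H\in C^\infty(M)$, with $\min H=0$, generates a holomorphic action $\varphi_t$ of $S^1=\RR/2\pi\ZZ$. If $j$ is the complex structure, the metric is $\omega(\cdot,j\cdot)$, and the Hamiltonian vector field is $X_H=j\grad H$. The gradient flow $\psi_\alpha$ of $H$ commutes with $\varphi_t$. The operator
\[
\hat H_k=H-\tfrac ik\nabla_{X_H}
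\]
is Hermitian on $\mch_k$. For a regular value $E\in H(M)$, the \emph{partial Bergman kernel} $\Pi_{k,E}$ is the kernel of the projection onto the sum of the eigenspaces of $\hat H_k$ with eigenvalue at least $E$. The \emph{equivariant Bergman kernel} $\Peq_{k,m}$ is the kernel of the projection onto $\ker(k\hat H_k-m)$.

On the diagonal, these kernels were analysed by Ross and Singer \cite{rs} and by Zelditch and Zhou \cite{zz}. The off-diagonal asymptotics of $\Pi_{k,E}$ were found by Shabtai \cite{sh}. His proof expresses $\Pi_{k,E}$ through the periodic Hilbert transform of the quantum propagator. It controls the singular integral by derivative estimates for $\Pi_k$, and then applies stationary phase for a complex phase depending on parameters (\cite{ho}, Theorem 7.7.12). Ioos \cite{io} later recovered the result within a more general theory. Starting from \cite{dlm}, he derives full off-diagonal expansions of the equivariant kernels, and from them of the partial kernel.

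The purpose of this article is to prove Shabtai's theorem by elementary means from two standard facts about the full kernel $\Pi_k$: its decay off the diagonal (Theorem \ref{decay}) and its leading term (Theorem \ref{leading}). The proof uses no singular integral, no derivative estimate for $\Pi_k$, no stationary phase theorem and no off-diagonal expansion of equivariant kernels.

\subsection{Main results}

\begin{definition}[\cite{ch}]
A sequence of kernels is \emph{negligible} at a point of $M\times M$ if its pointwise norm is $O(k^{-\infty})$ uniformly on some neighborhood of that point.
\end{definition}

Let $S^1_N$, of order $N$, be the generic stabilizer of the action, and let $M_N$ be the open dense set of points with this stabilizer. The orbit of $z_0$ is denoted by $\mco_{z_0}$. An \emph{invariant section} is a local holomorphic section $\sinv$ of $L$ with $\nabla_{X_H}\sinv=-iH\sinv$. Given a non-vanishing one near $\mco_{z_0}$, put
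\[
\sigma=\frac{\sinv}{|\sinv|},\qquad S_k(z,w)=\sigma^{\otimes k}(z)\otimes(\sigma^*(w))^{\otimes k},\qquad \Pi_{k,E}=\mck_{k,E}\,S_k .
\]

\begin{theorem}[Shabtai \cite{sh}]\label{main}
Let $z_0\in H^{-1}(E)$ and $\nu=\Vert X_H(z_0)\Vert$.
\begin{enumerate}
\item $\Pi_{k,E}$ is negligible at $(z_0,w_0)$ for every $w_0\notin\mco_{z_0}$.
\item Suppose that $z_0\in M_N$. For $t\in S^1\setminus S^1_N$,
\begin{multline*}
\left(\frac{2\pi}k\right)^n\mck_{k,E}\left(\psi_{\frac a{\sqrt k}}(z_0),\psi_{\frac b{\sqrt k}}\circ\varphi_t(z_0)\right)=\\
e^{-\frac{(a^2+b^2)\nu^2}2}\,e^{-iN\lceil\frac{kE}N\rceil t}\,\frac{N\left(1-i\cot\frac{Nt}2\right)}{2\nu\sqrt{\pi k}}+\frac{C_{k,1}(a,b,t)}k+\frac{C_{k,2}(a,b,t)}{k^{3/2}} .
\end{multline*}
For each bounded $B\subset\RR$ and each closed interval $\mci\subset S^1\setminus S^1_N$, there is a constant $C$ such that $|C_{k,1}|\le C(|a|+|b|)$ and $|C_{k,2}|\le C$ whenever $a,b\in B$ and $t\in\mci$.
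\end{enumerate}
\end{theorem}

\begin{remark}
As in \cite{sh}, Sect.~5, invariant sections are taken to be holomorphic. This cannot be omitted when $a\ne b$: replacing $\sinv$ by $e^{iH}\sinv$ multiplies $\mck_{k,E}(z,w)$ by $e^{ik(H(w)-H(z))}$.
\end{remark}

Here is the idea, for $N=1$. The left-hand side in the second item is a sum $\sum_{m\ge kE}\kappa_me^{-imt}$, in which the $\kappa_m$ are Fourier coefficients of the restriction of $\Pi_k$ to a circle. The decay of $\Pi_k$ alone shows that $\kappa_m$ varies slowly with $m$. After summation by parts, only the first two coefficients matter. Holomorphy then gives their dependence on $a$ and $b$ exactly, and all that is left to compute is the following.

\begin{proposition}\label{diag}
In the setting of the second item, with $N=1$,
\[
\left(\frac{2\pi}k\right)^n\Peq_{k,m}(z_0,z_0)=\frac1{\nu\sqrt{\pi k}}+O(k^{-3/2})
\]
uniformly over integers $m$ with $|m-kE|\le2$.
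\end{proposition}

Proposition \ref{diag} is a case of \cite{zz}, Theorem 1; we prove it directly in Sect.~\ref{integral}. The other ingredients also have precedents. Equivariant kernels are treated as Fourier coefficients of $\Pi_k$ in \cite{zz,sh,io}, and their behaviour along the gradient flow (Lemma \ref{homog}) is exploited in \cite{zz}. Ameur and Cronvall \cite{ac} used summation by parts for the analogous boundary correlations of weighted polynomials in the plane, together with asymptotic formulas for a growing number of summands. What we add is the observation that the decay of $\Pi_k$ controls the whole sum in terms of its first two terms (Lemma \ref{abel}).

\section{The example of the sphere}

This section only serves as motivation. Take $M=\CC P^1$, $L=\mco(1)$ and $H([\zeta:1])=|\zeta|^2/(1+|\zeta|^2)$, so that $\varphi_t$ multiplies $\zeta$ by $e^{it}$ and $\nu^2=2E(1-E)$. The monomials form an eigenbasis of $\hat H_k$, and
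\[
\frac{2\pi}{k+1}\,\mck_{k,E}(z_0,\varphi_t(z_0))=\sum_{m\ge kE}p_me^{-imt},\qquad p_m=\binom kmE^m(1-E)^{k-m}.
\]
The $p_m$ are the Fourier coefficients of $(1-E+Ee^{i\theta})^k$. This function is concentrated where $|\theta|\lesssim k^{-1/2}$, so $p_m$ changes appreciably only over ranges of about $\sqrt k$ indices. For $t\neq0$ one therefore expects the sum to behave like a geometric series, with value close to $p_\ell e^{-i\ell t}/(1-e^{-it})$, where $\ell=\lceil kE\rceil$. Since $p_\ell\sim(2\pi kE(1-E))^{-1/2}$ and
\begin{equation}\label{cot}
\frac1{1-e^{-it}}=\frac12\left(1-i\cot\frac t2\right),
\end{equation}
this is the leading term in Theorem \ref{main}.

\section{Negligibility away from the orbit}

Our first input is the following bound.

\begin{theorem}[\cite{mm}, Theorem 1]\label{decay}
There are $C,c>0$ such that, for all $k\ge1$ and $z,w\in M$,
\[
|\Pi_k(z,w)|\le Ck^ne^{-c\sqrt k\dist(z,w)} .
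\]
\end{theorem}

\subsection{The weight decomposition}

Let $s\in\mch_k$ be non-zero, with $k\hat H_ks=ms$. Since $s$ is holomorphic and $X_H=j\grad H$, we have $\nabla_{X_H}s=i\nabla_{\grad H}s$. Hence
\begin{equation}\label{ode}
\nabla_{X_H}s=i(m-kH)s,\qquad\nabla_{\grad H}s=(m-kH)s .
\end{equation}
Let $\tilde\varphi_\theta:L_z\to L_{\varphi_\theta(z)}$ be $e^{-i\theta H(z)}$ times parallel transport along the orbit. This is Kostant's lift of the flow, which is unitary and preserves $\nabla$ \cite{ko}. We use the same notation on $L^{\otimes k}$. The first equation in (\ref{ode}) integrates to
\begin{equation}\label{equiv}
s(\varphi_\theta(z))=e^{im\theta}\tilde\varphi_\theta s(z).
\end{equation}

\begin{lemma}\label{weights}
Every eigenvalue $m$ of $k\hat H_k$ is an integer in $[0,k\max H]$.
\end{lemma}

\begin{proof}
The map $\tilde\varphi_{2\pi}$ covers the identity and preserves $\nabla$, so it is a constant. At a minimum of $H$, which is a fixed point with $H=0$, this constant is $1$. Thus $m\in\ZZ$ by (\ref{equiv}). By (\ref{ode}), the derivative of $|s|^2$ along $\grad H$ is $2(m-kH)|s|^2$. It vanishes at a maximum of $|s|$, so $m\in kH(M)$.
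\end{proof}

\subsection{Proof of the first item of Theorem \ref{main}}

By (\ref{equiv}), $\tilde\varphi_\theta^{-1}\Pi_k(\varphi_\theta(z),w)=\sum_me^{im\theta}\Peq_{k,m}(z,w)$. A Fourier coefficient is bounded by the maximum of the function, and there are at most $1+k\max H$ eigenvalues. Therefore
\[
|\Pi_{k,E}(z,w)|\le(1+k\max H)\max_\theta|\Pi_k(\varphi_\theta(z),w)| .
\]
If $w_0\notin\mco_{z_0}$, there is $\varepsilon>0$ such that $\dist(\varphi_\theta(z),w)\ge\varepsilon$ for all $\theta$ and all $(z,w)$ near $(z_0,w_0)$. Theorem \ref{decay} then bounds the right-hand side by $O(k^{n+1}e^{-c\varepsilon\sqrt k})$.\qed

\section{Summation by parts and partial Bergman kernels}\label{parts}

We may assume that $N=1$, as in \cite{sh}. Indeed, $H/N$ generates the effective action $\varphi_{t/N}$, and substituting $(H/N,E/N,Na,Nb,Nt)$ for $(H,E,a,b,t)$ turns the formula for $N=1$ into the general one. We also rescale $\sinv$ so that $|\sinv(z_0)|=1$, which does not change $\sigma$.

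\subsection{Equivariant kernels along a complex orbit}

For $\tau=\alpha+i\theta$, set
\[
z_\tau=\varphi_\theta\circ\psi_\alpha(z_0),\qquad\Phi(\alpha)=\int_0^\alpha H(z_{\alpha'})\,d\alpha' .
\]
The map $\tau\mapsto z_\tau$ is holomorphic, because $X_H=j\grad H$. Also,
\begin{equation}\label{Phi}
\Phi(0)=0,\qquad\Phi'(0)=E,\qquad\Phi''(0)=\nu^2>0 .
\end{equation}
Fix $\alpha_0>0$ such that $\sinv$ is defined at $z_\tau$ whenever $|\alpha|\le\alpha_0$. In what follows, $|\alpha|,|\beta|\le\alpha_0$.

\begin{lemma}\label{homog}
We have $|\sinv(z_{\alpha+i\theta})|=e^{-\Phi(\alpha)}$ and
\[
\left(\frac{2\pi}k\right)^n\Peq_{k,m}(z_{\alpha+i\theta},z_{\beta+it})=e^{im(\theta-t)}\kappa_m(\alpha,\beta)\,S_k(z_{\alpha+i\theta},z_{\beta+it}),
\]
where
\begin{equation}\label{kappa}
\kappa_m(\alpha,\beta)=e^{m\alpha-k\Phi(\alpha)}\,e^{m\beta-k\Phi(\beta)}\left(\frac{2\pi}k\right)^n\Peq_{k,m}(z_0,z_0).
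\end{equation}
\end{lemma}

\begin{proof}
The section $\sinv$ satisfies (\ref{ode}) with $k=1$ and $m=0$, which gives its norm. If $s=f\sinv^{\otimes k}$ is an eigensection with eigenvalue $m$, then (\ref{ode}) becomes $X_Hf=imf$, $(\grad H)f=mf$. Hence $f(z_\tau)=e^{m\tau}f(z_0)$, that is,
\[
s(z_{\alpha+i\theta})=f(z_0)\,e^{im\theta}e^{m\alpha-k\Phi(\alpha)}\sigma^{\otimes k}(z_{\alpha+i\theta}).
\]
Now sum $s\otimes s^*$ over an orthonormal basis of the eigenspace.
\end{proof}

\subsection{Reduction to two weights}

Write $\kappa_m=\kappa_m(\alpha,\beta)$ and $F(\theta)=\sum_m\kappa_me^{im\theta}$. By Lemma \ref{homog},
\begin{equation}\label{F}
\left(\frac{2\pi}k\right)^n\Pi_k(z_{\alpha+i\theta},z_\beta)=F(\theta)\,S_k(z_{\alpha+i\theta},z_\beta).
\end{equation}
The map $(\alpha,\theta)\mapsto z_{\alpha+i\theta}$ is an immersion of $[-\alpha_0,\alpha_0]\times S^1$, since $\grad H\neq0$ along it. It is injective, since $H$ increases strictly with $\alpha$ and $z_0$ has trivial stabilizer. By compactness, $\dist(z_{\alpha+i\theta},z_\beta)\ge c'|\theta|$ for $|\theta|\le\pi$, with $c'>0$. Theorem \ref{decay} thus gives, with new constants independent of $k$, $\alpha$ and $\beta$,
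\begin{equation}\label{Fbound}
|F(\theta)|\le Ce^{-c\sqrt k|\theta|},\qquad|\theta|\le\pi .
\end{equation}

\begin{lemma}\label{abel}
Let $\ell=\lceil kE\rceil$. Uniformly in $\alpha$, $\beta$ and $t\in\mci$,
\[
\sum_{m\ge\ell}\kappa_me^{-imt}=\frac{e^{-i\ell t}\kappa_\ell}{1-e^{-it}}+O\left(|\kappa_{\ell+1}-\kappa_\ell|+k^{-3/2}\right).
\]
\end{lemma}

\begin{proof}
Let $D\kappa_m=\kappa_{m+1}-\kappa_m$. By (\ref{Fbound}), for each fixed $p\geq0$ and uniformly in $m$,
\begin{equation}\label{diff}
D^p\kappa_m=\frac1{2\pi}\int_{-\pi}^\pi F(\theta)\,(e^{-i\theta}-1)^pe^{-im\theta}\,d\theta=O\left(k^{-\frac{p+1}2}\right).
\end{equation}
Put $\xi=e^{-it}$ and $T_p=\sum_{m\ge\ell}\xi^{m-\ell}D^p\kappa_m$. Summation by parts reads
\begin{equation}\label{rec}
(1-\xi)T_p=D^p\kappa_\ell+\xi T_{p+1},
\end{equation}
and $|1-\xi|$ is bounded below on $\mci$. By Lemma \ref{weights}, the sum $T_4$ has $O(k)$ non-zero terms, and by (\ref{diff}) each is $O(k^{-5/2})$. So $T_4=O(k^{-3/2})$. Applying (\ref{rec}) and (\ref{diff}) with $p=3$ and then $p=2$ gives $T_2=O(k^{-3/2})$. The case $p=1$ of (\ref{rec}) now gives $T_1=O(|D\kappa_\ell|+k^{-3/2})$. The case $p=0$, multiplied by $\xi^\ell/(1-\xi)$, is the claim.
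\end{proof}

\subsection{Proof of the second item of Theorem \ref{main}}

Take $\alpha=a/\sqrt k$ and $\beta=b/\sqrt k$, with $a,b\in B$. We may assume that $k$ is so large that $|\alpha|,|\beta|\le\alpha_0$, since finitely many values of $k$ only affect the constants. By Lemma \ref{homog}, the quantity to be estimated is the sum in Lemma \ref{abel}.

Let $m\in\{\ell,\ell+1\}$, so that $|m-kE|\le2$. By (\ref{Phi}),
\[
m\alpha-k\Phi(\alpha)=\frac{(m-kE)a}{\sqrt k}-\frac{\nu^2a^2}2+O\left(\frac{|a|^3}{\sqrt k}\right)=-\frac{\nu^2a^2}2+O\left(\frac{|a|}{\sqrt k}\right),
\]
and likewise for $\beta$. Set $\rho=|a|+|b|+k^{-1/2}$. Then (\ref{kappa}) and Proposition \ref{diag} yield
\[
\kappa_m=\Gamma+O(\rho/k),\qquad\Gamma=\frac{e^{-(a^2+b^2)\nu^2/2}}{\nu\sqrt{\pi k}} .
\]
As $\Gamma$ is the same for both values of $m$, we get $\kappa_{\ell+1}-\kappa_\ell=O(\rho/k)$. Lemma \ref{abel} therefore gives
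\[
\left(\frac{2\pi}k\right)^n\mck_{k,E}(z_\alpha,z_{\beta+it})=\frac{e^{-i\ell t}\,\Gamma}{1-e^{-it}}+R_k,\qquad R_k=O(\rho/k),
\]
uniformly for $a,b\in B$ and $t\in\mci$. By (\ref{cot}), the leading term is the one stated. The remainder has the stated form, with $C_{k,2}=kR_k/\rho$ and $C_{k,1}=(|a|+|b|)C_{k,2}$.\qed

\section{An integral of the Bergman kernel along the orbit}\label{integral}

It remains to prove Proposition \ref{diag}. We keep the notation of Sect.~\ref{parts}, and use our second input, which is also the starting point of the computations in \cite{sh}.

\begin{theorem}[\cite{ch}; see \cite{lf}, Sect.~7.1 and Theorem 7.2.1]\label{leading}
There are a smooth section $\mce$ of $L\boxtimes L^*$ and a smooth function $u$ on $M\times M$, both equal to $1$ on the diagonal, such that
\[
\left(\frac{2\pi}k\right)^n\Pi_k=\left(u+O(k^{-1})\right)\mce^{\otimes k}+O(k^{-\infty})
\]
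uniformly on $M\times M$. The covariant derivatives of $\mce$ along $(0,1)$ vector fields in the first variable, and along $(1,0)$ vector fields in the second, vanish to infinite order on the diagonal.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{diag}]
For small $\tau,\tau'\in\CC$, define a smooth function $G$, with $G(0,0)=0$, by
\[
\mce(z_\tau,z_{\tau'})=e^{G(\tau,\tau')}\,\sinv(z_\tau)\otimes\sinv^*(z_{\tau'}).
\]
Since $\sinv$ and $\tau\mapsto z_\tau$ are holomorphic, $\partial_{\bar\tau}G$ and $\partial_{\tau'}G$ vanish to infinite order at the origin. The Taylor series of $G$ thus involves only $\tau$ and $\bar\tau'$, and so is determined by its restriction to $\tau'=\tau$. By Lemma \ref{homog}, $G(\tau,\tau)=2\Phi(\frac{\tau+\bar\tau}2)$. Hence the series of $G$ is that of $2\Phi$, evaluated at $\frac{\tau+\bar\tau'}2$. In view of (\ref{Phi}), for some constant $\gamma$,
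\[
G(i\theta,0)=iE\theta-\frac{\nu^2\theta^2}4+r(\theta),\qquad r(\theta)=\gamma\theta^3+O(\theta^4).
\]
Fix a small $\delta>0$ such that $|r(\theta)|\le\nu^2\theta^2/8$ for $|\theta|\le\delta$.

Take $\alpha=\beta=0$ in (\ref{F}). The number we seek is
\[
\kappa_m(0,0)=\frac1{2\pi}\int_{-\pi}^\pi F(\theta)e^{-im\theta}\,d\theta ,
\]
and by (\ref{Fbound}) the range $|\theta|\ge\delta$ contributes $O(k^{-\infty})$. For $|\theta|\le\delta$, put $x=\sqrt k\,\theta$. Since $\sinv=\sigma$ on $\mco_{z_0}$, Theorem \ref{leading} gives
\[
F(\theta)e^{-im\theta}=e^{-\nu^2x^2/4}\,e^{kr(\theta)}\left(u(z_{i\theta},z_0)\,e^{i(kE-m)\theta}+O(k^{-1})\right)+O(k^{-\infty}).
\]
As $|kE-m|\le2$, the factor in parentheses is $1+\gamma'x/\sqrt k+O((1+x^2)/k)$, where $\gamma'$ is bounded and independent of $x$. The inequality $|e^y-1-y|\le|y|^2e^{|y|}$ shows that
\[
e^{kr(\theta)}=1+\frac{\gamma x^3}{\sqrt k}+O\left(\frac{x^4+x^6}k\,e^{\nu^2x^2/8}\right).
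\]
Multiplying, we find
\[
F(\theta)e^{-im\theta}=e^{-\nu^2x^2/4}\left(1+\frac{\gamma'x+\gamma x^3}{\sqrt k}\right)+O\left(\frac{1+x^6}k\,e^{-\nu^2x^2/8}\right)+O(k^{-\infty}).
\]
The odd terms integrate to zero, and so
\[
\kappa_m(0,0)=\frac1{2\pi\sqrt k}\int_{|x|\le\delta\sqrt k}e^{-\nu^2x^2/4}\,dx+O(k^{-3/2})=\frac1{\nu\sqrt{\pi k}}+O(k^{-3/2}).\qedhere
\]
\end{proof}

\section{Concluding remarks}

The argument also identifies the term of order $k^{-1}$ in Theorem \ref{main}. Let $N=1$. Since $T_2=O(k^{-3/2})$, equation (\ref{rec}) gives
\[
T_0=\frac{\kappa_\ell}{1-\xi}+\frac{\xi(\kappa_{\ell+1}-\kappa_\ell)}{(1-\xi)^2}+O(k^{-3/2}).
\]
Expanding $\Phi$ to third order in (\ref{kappa}), we see that the remainder $R_k$ equals
\[
\frac{e^{-i\ell t}\,\Gamma}{(1-e^{-it})\sqrt k}\left[\left(\ell-kE+\frac1{e^{it}-1}\right)(a+b)-\frac{\Phi'''(0)}6\,(a^3+b^3)\right]+O(k^{-3/2}).
\]
In particular, the term $C_{k,1}/k$ cannot be dropped in general.

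The method has the same range as Theorem \ref{main} itself. Each summation by parts costs a factor $|1-e^{-it}|^{-1}$, so the estimates degenerate near the diagonal, where \cite{zz,io} apply. The circle symmetry is also essential, since it is what makes $\Pi_{k,E}$ the tail of a Fourier series.

\begin{thebibliography}{99}

\bibitem{ac} Y. Ameur and J. Cronvall, \emph{Szeg\H{o} type asymptotics for the reproducing kernel in spaces of full-plane weighted polynomials}, arXiv:2107.11148.

\bibitem{ch} L. Charles, \emph{Berezin--Toeplitz operators, a semi-classical approach}, Comm. Math. Phys. 239 (2003), 1--28.

\bibitem{dlm} X. Dai, K. Liu and X. Ma, \emph{On the asymptotic expansion of Bergman kernel}, J. Differential Geom. 72 (2006), 1--41.

\bibitem{ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{io} L. Ioos, \emph{Partial Bergman kernels and determinantal point processes on K\"ahler manifolds}, arXiv:2511.20539.

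\bibitem{ko} B. Kostant, \emph{Quantization and unitary representations}, Lecture Notes in Math. 170, Springer, 1970, 87--208.

\bibitem{lf} Y. Le Floch, \emph{A Brief Introduction to Berezin--Toeplitz Operators on Compact K\"ahler Manifolds}, CRM Short Courses, Springer, 2018.

\bibitem{mm} X. Ma and G. Marinescu, \emph{Exponential estimate for the asymptotics of Bergman kernels}, Math. Ann. 362 (2015), 1327--1347.

\bibitem{rs} J. Ross and M. Singer, \emph{Asymptotics of partial density functions for divisors}, J. Geom. Anal. 27 (2017), 1803--1854.

\bibitem{sh} O. Shabtai, \emph{Off-diagonal estimates of partial Bergman kernels on $S^1$-symmetric K\"ahler manifolds}, arXiv:2401.15416.

\bibitem{zz} S. Zelditch and P. Zhou, \emph{Interface asymptotics of partial Bergman kernels on $S^1$-symmetric K\"ahler manifolds}, J. Symplectic Geom. 17 (2019), 793--856; arXiv:1604.06655.

\end{thebibliography}
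\end{document}
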